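\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\mbc}{\mathbb C}
\newcommand{\mce}{\mathcal E}
\newcommand{\mcf}{\mathcal F}
\newcommand{\mck}{\mathcal K}
\newcommand{\mcv}{\mathcal V}
\newcommand{\mcd}{\mathcal D}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\varepsilon}
\newcommand{\Rep}{\operatorname{Re}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Quantum Free Chromodynamics on the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct the master field of two dimensional quantum chromodynamics with $N$ colors and $\kappa N$ flavors of dynamical quarks. The theory is quantized on the light front, in the continuum and in infinite volume. For every coupling and every positive quark mass we prove the genus expansion of Wilson loops to all orders, describe the limiting dynamics on a full Fock space, and show that the string between two static charges breaks.
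\end{abstract}
\maketitle

\section{Introduction}

In this paper we establish the large-$N$ limit, together with all its corrections, for a continuum gauge theory with of order $N^2$ interacting local fields. The theory is $U(N)$ quantum chromodynamics on the two dimensional Minkowski plane, with $F$ flavors of quarks of mass $m>0$ and 't~Hooft coupling $\lambda>0$. We let $N\to\infty$ with $\kappa=F/N$ of order one, so that quark loops contribute at leading order. The topological expansion of 't~Hooft \cite{tH1} and Veneziano \cite{Ve} predicts that the connected expectation of $w$ Wilson loops behaves like
\begin{equation}\label{E:intro}
\sum_{g\geq0}N^{2-2g-w}\,\Phi_g(\ell_1,\ldots,\ell_w).
\end{equation}
The first coefficient for a single loop is the master field.

Without quarks much is known. After the work of Singer \cite{Si} and Xu \cite{Xu}, the master field on the plane was constructed by Anshelevich and Sengupta \cite{AS}, using free stochastic calculus on the full Fock space, and by L\'evy \cite{Le}. Dahlqvist and Norris \cite{DN} treated the sphere, and Dahlqvist \cite{Da} the orientable surfaces of higher genus. These theories are exactly solvable and have no local excitations. In higher dimensions there are constructions on the lattice at strong coupling; see Chatterjee \cite{Ch}, Chatterjee and Jafarov \cite{CJ}, and Lemoine \cite{Lem}.

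With quarks, 't~Hooft \cite{tH2} found the meson spectrum for fixed $F$, where quark loops drop out. No exact solution is known for $\kappa>0$. The light-front Hamiltonian has been expanded formally in $1/N$ by Thorn \cite{Th} and by Barb\'on and Demeterfi \cite{BD}, and studied for $\kappa>0$ by Engelhardt \cite{En}. The description of color singlets by chains of particles, which we use throughout, comes from this literature. We know of no earlier proof that Wilson loops converge in this regime.

We prove (\ref{E:intro}) for all $\lambda,m,\kappa>0$ and for loops with arbitrary intersections (Theorem \ref{T:main}). The limiting Hamiltonian of a string is built from a free difference quotient on a full Fock space, and the master field of \cite{AS,Le} is recovered as $m\to\infty$ (Theorem \ref{T:free}). The potential between static charges converges and, unlike that of pure Yang-Mills theory, is bounded (Theorem \ref{T:break}).

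The results have two limitations. First, we define the finite-$N$ theory by its light-front Hamiltonian, as is customary since \cite{tH2}, and we do not compare it with a Euclidean functional integral. Second, real time is reached through Feynman's prescription. The expansion holds pointwise for complex time. In real time we prove it after smoothing over the size of the loops.

The main difficulty is that an operator expansion in $1/N$ makes sense only on states with far fewer than $\sqrt N$ quarks, whereas the interaction creates quarks without bound. We show that the quark number has exponential tails, uniformly in $N$, by the weight method of Combes and Thomas \cite{CT}. With the quark number truncated, the theory is defined for complex $\ep=1/N$, and it remains positive for small real $\ep$. Positivity gives good bounds on the real axis, and harmonic measure carries them to a disc. In spirit this last step resembles the polynomial method of \cite{CGTV}.

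\section{Quarks, Loops, and the Free Model}\label{s:model}

We use null coordinates $(t,x)$, with $t$ as time, and the gauge $A_x=0$. One component of the quark field is then dynamical. Eliminating the other component and $A_t$ leaves a mass term and a Coulomb energy quadratic in the color current (see \cite{tH2,HBP,KS}). We begin by making this Hamiltonian precise. Inner products are conjugate linear in the first argument.

Consider the fermionic Fock space of quarks and antiquarks, with vacuum $\Omega$ and annihilation operators $b_{af}(p)$ and $d_{af}(p)$. Here $p>0$, $1\leq a\leq N$ and $1\leq f\leq F$. A quark carries the representation $\mbc^N\otimes\mbc^F$ of $U(N)\times U(F)$, and an antiquark its conjugate. Let $M$ and $P$ be the second quantizations of $m^2/p$ and $p$. For $k>0$ the current is
\begin{multline*}
J_{ab}(k)=\sum_f\Bigl[\int_0^\infty\bigl(b^*_{af}(p)b_{bf}(p+k)-d^*_{bf}(p)d_{af}(p+k)\bigr)\,dp\\
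+\int_0^k d_{af}(k-p)b_{bf}(p)\,dp\Bigr].
\end{multline*}

A \emph{positive source} is a copy of $\mbc^N$, with generators $T_{ab}=E_{ab}$, the matrix units. A \emph{negative source} is a copy of $\overline{\mbc^N}$, with $T_{ab}=-E_{ba}$. Let $\mck_r$ be the space of $U(N)\times U(F)$-invariant vectors in the tensor product of the Fock space with $r$ sources of each sign. On $\mck_r$ the numbers of quarks and antiquarks agree. We denote this number by $n$ and call its eigenspaces \emph{sectors}.

For source positions $x=(x_1,\ldots,x_{2r})$ put
\begin{equation}\label{E:D}
D_x(k)\psi=N^{-1/2}\sum_{a,b}\Bigl(J_{ab}(k)+\sum_je^{ikx_j}T^j_{ab}\Bigr)\psi\otimes e_b\otimes\bar e_a .
\end{equation}
This has values in $\mck_{r+1}$. It splits as $D_x=S_x+A$, where $S_x$ preserves $n$ and $A$ lowers it by one. With $\mu(dk)=dk/(2\pi k^2)$ on $(0,\infty)$, the Hamiltonian is the quadratic form
\begin{equation}\label{E:form}
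\mce_x(\psi)=\|M^{1/2}\psi\|^2+\lambda\|D_x\psi\|^2,\qquad
\|D_x\psi\|^2=\int\|D_x(k)\psi\|^2\,d\mu .
\end{equation}
Here $D_x\psi$ is computed sector by sector, and the domain $\mcv$ consists of all $\psi$ for which (\ref{E:form}) is finite.

The form is closed, because $D_x$ is continuous once we restrict to a sector and to a compact range of $k>0$. It is densely defined. Indeed, invariance gives $S_x(0)\psi=0$, so $D_x(k)\psi=O(\min(k,1))$ for finite particle vectors with smooth compactly supported wave functions. Finally,
\[
\int|e^{ikx}-1|^2\,d\mu=|x|/2 ,
\]
so moving the sources changes $D_x$ by a bounded operator, and $\mcv$ does not depend on $x$.

We use the following theorem of Lions \cite[Ch.~XVIII]{DL}. Let $\mce_t$ be closed, densely defined, nonnegative forms, measurable in $t$, with a common domain $\mcv$ and uniformly equivalent form norms. If $\Rep z>0$, then the equation
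\begin{equation}\label{E:evol}
\la\eta,\psi'(t)\ra+z\,\mce_t(\eta,\psi(t))=0\qquad(\eta\in\mcv)
\end{equation}
has a unique solution in $L^2(\mcv)\cap H^1(\mcv')$ for each initial vector. The solution is continuous in $t$, and $\frac d{dt}\|\psi\|^2=2\Rep\la\psi,\psi'\ra$. Hence the propagator is a contraction. It is holomorphic in $z$, since the equation is affine in $z$.

A \emph{basic loop} is a closed curve made of finitely many horizontal segments, on which $t$ is constant, and at least one graph $t\mapsto(t,x(t))$ of a continuous function. The pieces may be traversed in either direction and may intersect in any way.

Given basic loops $\ell_1,\ldots,\ell_w$, let $t_0<\cdots<t_q$ be the times of the endpoints of their pieces. Each strip $t_{i-1}<t<t_i$ is crossed by equally many upward and downward strands. We put a positive source on each upward strand and a negative one on each downward strand. Let $U_i$ be the propagator of (\ref{E:evol}) across the strip, with $\mce_t=\mce_{x(t)}$.

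At time $t_i$ the loops join the ends of the strands in pairs. Let $\Gamma_i$ be the corresponding map on sources. It is the identity on a strand that continues, inserts $\sum_ae_a\otimes\bar e_a$ where two strands are born, and contracts the two indices where two strands die.

\begin{definition}
For $\Rep z>0$, the \emph{Wilson loop expectation} is
\begin{equation}\label{E:Z}
Z(\ell_1,\ldots,\ell_w;z)=\la\Omega,\Gamma_qU_q\Gamma_{q-1}\cdots U_1\Gamma_0\Omega\ra .
\end{equation}
The \emph{connected expectation} is
\[
K(\ell_1,\ldots,\ell_w;z)=\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!\prod_{I\in\pi}Z\bigl((\ell_i)_{i\in I};z\bigr),
\]
where $\pi$ runs over the partitions of $\{1,\ldots,w\}$.
\end{definition}

Let $\nu\geq w$ be the number of births, which equals the number of deaths. Then $|Z|\leq N^\nu$. The size predicted by (\ref{E:intro}) is $N^w$, so even the existence of the master field requires $\nu-w$ orders of cancellation.

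The function $Z$ is translation invariant. Rescaling momenta shows that applying $(t,x)\mapsto(c_1t,c_2x)$ to the loops, with $c_1,c_2>0$, has the same effect as multiplying $z$ by $c_1c_2$. In particular $Z$ is boost invariant. Being bounded and holomorphic, it has boundary values at $z=is$ for almost every $s>0$. These are the real time expectations for the loops dilated by $\sqrt s$. For polygons with null sides they exist for every $s$, and the $U_i$ are then the usual unitary groups.

When $F=0$, Plancherel's formula gives
\[
\mce_x(\psi)=\frac{\lambda}{2N}\int\sum_{a,b}\Bigl\|\sum_{j:\,x_j<y}T^j_{ab}\psi\Bigr\|^2dy .
\]
This is the generator of stochastic parallel transport in axial gauge \cite{GKS,Dr}. Thus, for $F=0$ and $z>0$, formula (\ref{E:Z}) is the expectation of $\prod_i\Tr h_{\ell_i}$ under the planar Yang-Mills measure, with areas multiplied by $\lambda z$.

We now describe the free model. Let $H=L^2((0,\infty)^2)$, whose variables $(q,p)$ are the momenta of an antiquark and a quark, and let
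\[
\mcf=\bigoplus_{n\geq0}H^{\otimes n}
\]
be the full Fock space, with vacuum $\Omega$. Define
\[
\Delta(h_1\otimes\cdots\otimes h_n)=\sum_{i=0}^n(h_1\otimes\cdots\otimes h_i)\otimes(h_{i+1}\otimes\cdots\otimes h_n)\in\mcf\otimes\mcf .
\]
Let $a_k$ be the free annihilation operator given by $a_k\Omega=0$ and
\[
(a_k\psi)(\,\cdot\,)=\int_0^k\psi(k-p,p,\,\cdot\,)\,dp .
\]
Let $u_k^+$ add $k$ to the last argument of a wave function, and $u_k^-$ add $k$ to the first, with $u^\pm_k\Omega=e^{ikx_\pm}\Omega$. The \emph{free Hamiltonian} $\mce^{\rm free}_x$, for two sources at $x=(x_+,x_-)$, is the form (\ref{E:form}) on $\mcf$ with
\begin{equation}\label{E:Dfree}
D_x^{\rm free}(k)=\bigl(u_k^+\otimes1-1\otimes u_k^-+\sqrt\kappa\;1\otimes a_k\bigr)\Delta .
\end{equation}
The operator $(1\otimes a_k)\Delta$ is Voiculescu's free difference quotient, in the form it takes on Wigner chaos \cite{BS}.

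From now on $\kappa=F/N$ lies in a compact subset of $(0,\infty)$, and $\lambda\leq\lambda_0$, $m\geq m_0>0$, $|z|\leq z_0$. We put
\[
\theta=\Rep z/|z|\in(0,1].
\]
Constants $c,C>0$ depend only on these ranges and on the loops. In Section \ref{s:ribbon} we shall temporarily replace $\mu$ by its restriction $\mu_\delta$ to $(\delta,1/\delta)$. Everything in Sections \ref{s:diag} and \ref{s:trunc} holds for $\mu_\delta$ too, with constants independent of $\delta$.

\section{Diagram Spaces}\label{s:diag}

In this section we rewrite the sectors with few quarks so that $N$ appears only as a parameter.

The $n$-th sector of $\mck_r$ has $n+r$ positive color slots, belonging to the quarks and the positive sources, and $n+r$ negative ones. A \emph{diagram} is a pair $(\sigma,\tau)$, where $\sigma$ is a bijection from the positive to the negative color slots and $\tau$ is a bijection from the quarks to the antiquarks. We call the matched pairs color links and flavor links. Let $\mcd_{n,r}$ be the set of diagrams.

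To a diagram we attach a unit tensor, with a factor $N^{-1/2}\sum_ae_a\otimes\bar e_a$ for each color link and $F^{-1/2}\sum_fe_f\otimes\bar e_f$ for each flavor link. By the first fundamental theorem of invariant theory these tensors span the invariants. As in Weingarten calculus \cite{CS}, their Gram matrix is $G(1/N)$, where
\[
G(\ep)_{(\sigma,\tau),(\sigma',\tau')}=\ep^{|\sigma^{-1}\sigma'|}(\ep/\kappa)^{|\tau^{-1}\tau'|}
\]
and $|\cdot|$ is the length of a permutation in transpositions.

Let $X_r^n$ consist of the vectors in $L^2((0,\infty)^{2n})\otimes\ell^2(\mcd_{n,r})$ that are antisymmetric under relabeling the quarks and under relabeling the antiquarks. Replacing diagrams by their tensors gives a map $\iota$ from $X_r^n$ onto the $n$-th sector of $\mck_r$, with
\[
\la\iota\eta,\iota\psi\ra=\la\eta,G(1/N)\psi\ra .
\]

For a color slot $i$, let $s_i=\pm1$ be its sign. If $i$ belongs to a particle, let $u_i(k)$ be the shift $f(p)\mapsto f(p+k)$ in its momentum. If $i$ is a source, let $u_i(k)=e^{ikx_i}$. Let $\Theta_i:\mcd_{n,r}\to\mcd_{n,r+1}$ cut the color link at $i$ and attach each of its ends to the new source of the opposite sign.

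Next, consider the operation
\[
\psi\mapsto n\int_0^k\psi\big|_{p_n=p,\ q_n=k-p}\,dp ,
\]
which removes the last quark and antiquark and hands their color slots to the two new sources. Let $A'(k)$ apply it to the diagrams with $\tau(n)=n$, deleting that flavor link. Let $A''(k)$ apply it to the other diagrams, joining the flavor partners of the two removed particles.

\begin{lemma}\label{L:dict}
For $\ep=1/N$, and a suitable choice of the sign of $\iota$ on each sector, $\iota$ intertwines $S_x(k)$ and $A(k)$ with
\begin{equation}\label{E:dict}
S_x(k)=\sum_is_i\,u_i(k)\otimes\Theta_i,\qquad A_\ep(k)=\sqrt\kappa\,A'(k)+\frac{\ep}{\sqrt\kappa}\,A''(k).
\end{equation}
A birth, divided by $\sqrt N$, adds a color link. A death, divided by $\sqrt N$, deletes the link between the two sources if there is one, and otherwise joins their partners and multiplies by $\ep$.
\end{lemma}

\begin{proof}
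Apply $N^{-1/2}\sum_{a,b}T^i_{ab}\otimes e_b\otimes\bar e_a$ to a link $N^{-1/2}\sum_ce_c\otimes\bar e_c$ that has $i$ as one end. The result is $s_iN^{-1}\sum_{a,b}e_a\otimes\bar e_b\otimes e_b\otimes\bar e_a$, which gives the formula for $S_x$. Contracting the two ends of one flavor link gives $F^{1/2}$. Contracting ends of two different links gives $F^{-1/2}$ times a link between their partners. Together with the factor $N^{-1/2}$ in (\ref{E:D}), this gives $A_\ep$. Births and deaths are computed in the same way.
\end{proof}

These formulas make sense for every complex $\ep$. Fix $L\geq0$, write $\Lambda=L+1$, and work on $X_r^{\leq L}=\bigoplus_{n\leq L}X^n_r$. Put $D_{x,\ep}=S_x+A_\ep$ and
\[
\mce^\ep_x(\eta,\psi)=\la M^{1/2}\eta,G(\ep)M^{1/2}\psi\ra+\lambda\la D_{x,\bar\ep}\,\eta,G(\ep)D_{x,\ep}\,\psi\ra .
\]
This is a polynomial in $\ep$.

\begin{lemma}\label{L:est}
If $|\ep|\Lambda^2\leq c$, then on $X_r^{\leq L}$
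\begin{gather}
\|G(\ep)-1\|\leq C|\ep|\Lambda^2\leq\tfrac12,\label{E:G}\\
\|A_\ep\psi\|\leq Cm^{-1}\|M^{1/2}\psi\|,\label{E:A}\\
|\mce^\ep_x(\eta,\psi)-\mce^0_x(\eta,\psi)|\leq C|\ep|\Lambda^2\,\mce^0_x(\eta)^{1/2}\mce^0_x(\psi)^{1/2}.\label{E:comp}
\end{gather}
The constants do not depend on $x$. Normalized births and deaths have norm at most $2$.
\end{lemma}

\begin{proof}
We have $\sum_{\sigma\in S_j}|\ep|^{|\sigma|}=\prod_{i<j}(1+i|\ep|)$, so Schur's test gives (\ref{E:G}).

For $\psi\in X^n_r$, the Cauchy-Schwarz inequality in the integral over $[0,k]$ gives
\[
\|A'\psi\|^2\leq n^2\bigl\|(p_n+q_n)^{-1/2}1_{\tau(n)=n}\psi\bigr\|^2\leq n^2\bigl\|p_n^{-1/2}1_{\tau(n)=n}\psi\bigr\|^2 .
\]
By antisymmetry in the antiquarks, the $n$ possible values of $\tau(n)$ contribute equally to $\|p_n^{-1/2}\psi\|^2$. Using also antisymmetry in the quarks, we obtain
\[
\|A'\psi\|^2\leq n\|p_n^{-1/2}\psi\|^2=\sum_{i\leq n}\|p_i^{-1/2}\psi\|^2\leq m^{-2}\|M^{1/2}\psi\|^2 .
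\]
The absence of any power of $n$ here is essential. The map on diagrams that defines $A''$ is $(n-1)$-to-one, so likewise $\|A''\psi\|\leq nm^{-1}\|M^{1/2}\psi\|$. This proves (\ref{E:A}), and it shows that $\|(A_\ep-A_0)\psi\|\leq C|\ep|\Lambda\|M^{1/2}\psi\|$. With (\ref{E:G}) we get (\ref{E:comp}).

A normalized birth is an isometry, and a normalized death has norm at most $1+|\ep|\sqrt{n+r}$.
\end{proof}

So all the forms $\mce_x^\ep$ have the same domain. For real $\ep$ with $|\ep|\Lambda^2\leq c$, they are closed and nonnegative for the inner product $\la\,\cdot\,,G(\ep)\,\cdot\,\ra$. If moreover $\ep=1/N$, then $\iota$ identifies $\mce_x^\ep$ with the restriction of $\mce_x$ to the sectors $n\leq L$.

The next lemma says that moving the sources is a perturbation of lower order. The subscript $0$ means that all sources are at the origin.

\begin{lemma}\label{L:move}
Let $W=(1+M)^{1/4}$. For $|\ep|\Lambda^2\leq c$ and $x$ in a bounded set,
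\[
|\mce^\ep_x(\eta,\psi)-\mce^\ep_0(\eta,\psi)|\leq C\Lambda\,\|W\eta\|\,\|W\psi\| .
\]
\end{lemma}

\begin{proof}
Write $D_{x,\ep}=S_0+A_\ep+B$, where $B(k)=\sum_js_j(e^{ikx_j}-1)\Theta_j$ and $j$ runs over the sources. Then $\|B(k)\|\leq C\min(k,1)$, so the term quadratic in $B$ is bounded.

As in the last proof,
\[
\int\|A_\ep(k)\psi\|^2k^{-3/2}\,dk\leq C\Lambda^2\|W\psi\|^2 .
\]
Since $\int\min(k,1)^2k^{-5/2}dk<\infty$, the terms that pair $B$ with $A_\ep$ or $A_{\bar\ep}$ satisfy the stated bound.

It remains to estimate $\la B\eta,GS_0\psi\ra+\la S_0\eta,GB\psi\ra$. For any two color slots,
\begin{equation}\label{E:sym}
\Theta_j^*G\Theta_i=\Theta_i^*G\Theta_j .
\end{equation}
Indeed, for integers $N$ and $F$, the entries of the left side are matrix elements of $s_is_jN^{-1}\sum_{a,b}T^j_{ba}T^i_{ab}$, which is symmetric in $i$ and $j$. Both sides are polynomials in $1/N$ and $1/F$, so (\ref{E:sym}) holds identically.

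The expression is therefore a sum of at most $C\Lambda$ terms. Each is given by $\pm\Theta_j^*G\Theta_i$ tensored with
\[
\int\bigl[(e^{-ikx_j}-1)u_i(k)+(e^{ikx_j}-1)u_i(k)^*\bigr]\,d\mu .
\]
For a particle, $u_i(k)$ is the compression to positive momenta of multiplication by $e^{iky}$, where $y$ is the position. For a source at the origin take $y=0$. The integral is thus a compression of the function
\[
2\int\bigl(\cos k(y-x_j)-\cos ky\bigr)\,d\mu .
\]
The integrals of $k^{-1}\sin ky$ over intervals are uniformly bounded. Hence this function is bounded by $C|x_j|$, whatever interval $k$ is restricted to. On the form domain the original integrals converge absolutely, so we may let the interval increase to $(0,\infty)$.
\end{proof}

\section{Truncated Expectations}\label{s:trunc}

For real $\ep$ with $|\ep|\Lambda^2\leq c$, define $f_L(\ep)$ by formula (\ref{E:Z}) on the spaces $X_r^{\leq L}$. We use the forms $\mce^\ep_x$, the inner products given by $G(\ep)$, and normalized births and deaths. Thus $f_L(1/N)$ is the truncation of $N^{-\nu}Z$ to at most $L$ quarks.

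\begin{prop}\label{P:real}
For real $\ep$ with $|\ep|(L+2)^2\leq c$ we have $|f_L(\ep)|\leq C$ and
\[
|f_{L+1}(\ep)-f_L(\ep)|\leq C(m\theta)^{-1}e^{-c\theta L}.
\]
If $\ep=1/N$, the same bound holds for $|N^{-\nu}Z-f_L(1/N)|$. If $\ep=0$, it holds with $f_{L+1}(0)$ replaced by the untruncated expectation on the spaces $X_r=\bigoplus_nX_r^n$.
\end{prop}

\begin{proof}
In this proof all inner products include $G(\ep)$. The first bound holds because the propagators are contractions.

Let $\psi^L(t)$ be the truncated solution, and put $\phi=e^{\alpha n}\psi^L$ with $0<\alpha\leq1$. Within a strip, $\phi$ solves (\ref{E:evol}) for the form $\mce(e^{\alpha n}\,\cdot\,,e^{-\alpha n}\,\cdot\,)$. The value of this form at $\phi$ is
\[
\|M^{1/2}\phi\|^2+\lambda\bigl\la D\phi+(e^\alpha-1)A\phi,\;D\phi+(e^{-\alpha}-1)A\phi\bigr\ra .
\]
By (\ref{E:A}) it differs from $\mce(\phi)$ by at most $C\alpha\mce(\phi)$. Taking $\alpha=c\theta$, we get
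\[
\frac d{dt}\|\phi\|^2\leq-(\Rep z)\,\mce(\phi).
\]
Births and deaths are bounded and commute with $n$, and the initial vector has $n=0$. Summing over the strips,
\begin{equation}\label{E:weight}
\int_{t_0}^{t_q}\mce(\phi)\,dt\leq C/\Rep z .
\end{equation}

Let $\psi$ be the solution in the larger space, in any of the three cases, and let $\chi=\psi-\psi^L$. For $\eta$ in the larger form domain,
\[
D(\eta_{\leq L})=(D\eta)_{\leq L}-A\eta_{L+1},
\]
where subscripts denote components in $n$. By (\ref{E:A}), the map $\eta\mapsto\eta_{\leq L}$ is bounded on the form domain. Testing the equation for $\psi^L$ against $\eta_{\leq L}$ gives
\[
\la\eta,\chi'\ra+z\mce(\eta,\chi)=-z\lambda\bigl\la A\eta_{L+1},(D\psi^L)_L\bigr\ra .
\]
Now $(D\psi^L)_L=S\psi^L_L=e^{-\alpha L}(D\phi)_L$. Take $\eta=\chi$ and use (\ref{E:A}) on the sector $L+1$:
\[
\frac12\frac d{dt}\|\chi\|^2+(\Rep z)\mce(\chi)\leq C|z|m^{-1}e^{-\alpha L}\,\mce(\chi)^{1/2}\mce(\phi)^{1/2}.
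\]
Hence
\[
\frac d{dt}\|\chi\|^2\leq \frac{C|z|^2}{m^2\Rep z}\,e^{-2\alpha L}\,\mce(\phi).
\]
Integrating strip by strip and using (\ref{E:weight}) gives $\|\chi\|\leq C(m\theta)^{-1}e^{-\alpha L}$.
\end{proof}

For complex $\ep$ there is no energy inequality, but a much cruder bound will be enough.

\begin{prop}\label{P:complex}
The function $f_L$ extends holomorphically to the disc $|\ep|<r_L=c\theta\Lambda^{-2}$. The extension is continuous in $\kappa$, and
\[
|f_L(\ep)|\leq\exp(C\Lambda^2\theta^{-4}).
\]
\end{prop}

\begin{proof}
After rescaling time we may assume $|z|=1$. Let $H_0:\mcv\to\mcv'$ be the operator of the form $\mce^\ep_0$, and let
\[
\Sigma=\{\zeta\neq0:|\arg\zeta|\leq\pi-\theta/2\}.
\]
For $\zeta\in\Sigma$ and $|\ep|<r_L$, the bounds (\ref{E:G}) and (\ref{E:comp}) give
\[
\bigl|\mce_0^\ep(\psi)+\zeta\la\psi,G\psi\ra\bigr|\geq c\theta\bigl(\mce^0_0(\psi)+|\zeta|\,\|\psi\|^2\bigr).
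\]
By the Lax-Milgram lemma, $\mathcal R(\zeta)=(H_0+\zeta G)^{-1}$ exists and is holomorphic in $(\ep,\zeta)$, with
\[
\bigl\|(M+|\zeta|)^{1/2}\mathcal R(\zeta)(M+|\zeta|)^{1/2}\bigr\|\leq C/\theta .
\]
The equation $G\psi'=-zH_0\psi$ is therefore solved by $\psi(s)=Y(s)G\psi(0)$, where
\[
Y(s)=\frac1{2\pi i}\int e^{zs\zeta}\,\mathcal R(\zeta)\,d\zeta .
\]
The contour consists of the arc $|\zeta|=1/s$ in $\Sigma$ and the two boundary rays beyond it. On the rays $\Rep(z\zeta)\leq-c\theta|\zeta|$. So, for bounded $s$,
\[
\|W^iY(s)W^j\|\leq C\theta^{-2}s^{-(i+j)/4}\qquad(i,j\in\{0,1\}).
\]

By Lemma \ref{L:move}, the operator of $\mce^\ep_{x(t)}$ is $H_0+WV(t)W$, where $V(t)$ is holomorphic in $\ep$ and $\|V(t)\|\leq C\Lambda$. Consider, on a strip starting at time $0$, the equation
\[
\psi(t)=Y(t)G\psi(0)-z\int_0^tY(t-s)WV(s)W\psi(s)\,ds .
\]
We solve it by iteration. Evaluating the Dirichlet integral over the ordered times shows that the $j$-th term has norm at most
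\[
C\theta^{-2}\,\frac{(C\Lambda\theta^{-2})^j}{\Gamma(1+j/2)}\,\|\psi(0)\| .
\]
The sum is holomorphic in $\ep$, continuous in $\kappa$, and bounded by $\exp(C\Lambda^2\theta^{-4})\|\psi(0)\|$.

For real $\ep$, the solution given by Lions' theorem satisfies the same Volterra equation and has $W\psi\in L^2$, so it equals this sum. Composing with the births and deaths completes the proof.
\end{proof}

\begin{prop}\label{P:exp}
There are coefficients $\xi_j$, holomorphic in $z$ and continuous in $\kappa$, such that for all $J\geq0$ and all $N$
\[
\Bigl|N^{-\nu}Z-\sum_{j<J}\xi_jN^{-j}\Bigr|\leq C^{J+1}(4J)!\,\theta^{-9J-2}N^{-J}.
\]
Moreover $|\xi_j|\leq C^{j+1}(4j)!\,\theta^{-9j-2}$.
\end{prop}

\begin{proof}
Put $g_L=f_L-f_{L-1}$, with $f_{-1}=0$. On the disc $|\ep|<r_L$ we have $|g_L|\leq e^{\beta_L}$, where $\beta_L=C\Lambda^2\theta^{-4}$. On its real diameter we have $|g_L|\leq\gamma_L$, where $\gamma_L=C\theta^{-1}e^{-c\theta L}\geq e^{-\beta_L}$.

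In either half disc, the harmonic measure $\omega$ of the circular arc, seen from $\ep$, is at most $2|\ep|/r_L$. The maximum principle for $\log|g_L|$ gives
\[
|g_L(\ep)|\leq\gamma_L^{1-\omega}e^{\beta_L\omega}\leq\gamma_Le^{2\beta_L\omega}.
\]
Therefore
\begin{equation}\label{E:disc}
|g_L(\ep)|\leq3\gamma_L\qquad\text{for }|\ep|\leq\rho_L=c\,\theta^5\Lambda^{-4}.
\end{equation}
The Taylor coefficients of $g_L$ satisfy $|g_{L,j}|\leq3\gamma_L\rho_L^{-j}$. Define $\xi_j=\sum_Lg_{L,j}$. This is continuous in $\kappa$ and has the stated bound, because
\begin{equation}\label{E:sum}
\sum_L\gamma_L\rho_L^{-j}\leq C^{j+1}(4j)!\,\theta^{-9j-2}.
\end{equation}

Now let $\ep=1/N$. Let $L_*$ be the largest $L$ with $\rho_L\geq2\ep$, or $-1$ if there is none. The remainder to be estimated is
\[
\bigl(N^{-\nu}Z-f_{L_*}(\ep)\bigr)+\sum_{L\leq L_*}\sum_{j\geq J}g_{L,j}\ep^j-\sum_{L>L_*}\sum_{j<J}g_{L,j}\ep^j .
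\]
In both sums the term of index $L$ is at most $6\gamma_L(2\ep/\rho_L)^J$. The first difference is at most $C\gamma_{L_*+1}$, by Proposition \ref{P:real}, or by $|Z|\leq N^\nu$ if $L_*=-1$. Since $2\ep/\rho_{L_*+1}>1$, the whole remainder is at most $C\sum_L\gamma_L(2\ep/\rho_L)^J$, and (\ref{E:sum}) applies.

For rational $\kappa$, the expansion exhibits each $\xi_j$ in turn as a locally uniform limit of holomorphic functions of $z$. Holomorphy extends to all $\kappa$ by continuity and Vitali's theorem.
\end{proof}

\section{Ribbon Graphs}\label{s:ribbon}

The number $\nu$ is additive over loops. Multiplying the expansions of Proposition \ref{P:exp}, we obtain coefficients $K_j$ with
\begin{equation}\label{E:Kexp}
\Bigl|K-\sum_{j<J}K_jN^{\nu-j}\Bigr|\leq C^{J+1}(4J)!\,\theta^{-9J-2w}N^{\nu-J}.
\end{equation}
We must show that the powers absent from (\ref{E:intro}) do not occur. In perturbation theory this is 't~Hooft's counting \cite{tH1}. We extend it to every coupling by analytic continuation.

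\begin{prop}\label{P:genus}
$K_j=0$ unless $\nu-j=2-2g-w$ for an integer $g\geq0$.
\end{prop}

\begin{proof}
By continuity we may take $\kappa$ rational. We first replace $\mu$ by $\mu_\delta$, and mark the resulting quantities with $\delta$.

\emph{Analyticity in $\lambda$.} The isometries $\Theta_i$ attached to slots of one sign have orthogonal ranges, so $\|S_x(k)\|\leq2\sqrt{n+r}$. Since now $p_n+q_n>\delta$, the proof of Lemma \ref{L:est} gives $\|A'\|^2\leq n/\delta$ and $\|A''\|^2\leq n^3/\delta$. Hence the truncated equation has the form
\[
\psi'=-z\bigl(M+\lambda I_\ep(t)\bigr)\psi,\qquad I_\ep=G^{-1}D_{x,\bar\ep}^*\,G\,D_{x,\ep},\qquad\|I_\ep\|\leq C_\delta\Lambda .
\]
Its Dyson series shows that $g^\delta_{L,j}$ is entire in $\lambda$, with
\[
|g^\delta_{L,j}|\leq Cr_L^{-j}e^{C_\delta\Lambda|\lambda|}.
\]
For $\lambda\in[0,\lambda_0]$, on the other hand, it decays exponentially in $L$, by (\ref{E:disc}).

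Apply the maximum principle to $\log|g^\delta_{L,j}|$ in the disc $|\lambda|<2\lambda_0$ slit along $[0,\lambda_0]$. The harmonic measure of the outer circle tends to zero at the slit, including its endpoints. So the exponential decay persists in a complex neighborhood of $[0,\lambda_0]$. There $\xi^\delta_j=\sum_Lg^\delta_{L,j}$ converges uniformly. Thus $\xi_j^\delta$ and $K^\delta_j$ are holomorphic in $\lambda$ near $[0,\lambda_0]$.

\emph{The Taylor coefficients.} The interaction changes $n$ by at most one, so the coefficient of $\lambda^v$ in $f^\delta_L(\ep)$ is the same for all $L\geq v$. At $\ep=1/N$ it equals $N^{-\nu}Z_v$, where $Z_v$ is the $v$-th term of the Dyson series for the interaction
\[
\frac1N\sum_{a,b}\int\Bigl(J_{ab}(k)+\sum_je^{ikx_j}T^j_{ab}\Bigr)^*\Bigl(J_{ab}(k)+\sum_je^{ikx_j}T^j_{ab}\Bigr)\,d\mu_\delta .
\]

By Wick's theorem $Z_v$ is a finite sum over graphs. Their vertices are the Wilson loops and the closed quark loops, and their $v$ edges are the interactions. Each graph has a finite value, being a time integral of matrix elements of bounded operators. A component without a Wilson loop vanishes, because its earliest current $J_{ab}(k)$ contains an annihilation operator with nothing to contract. The integrands factor over components. So the $v$-th term of $K^\delta$ is the sum over connected graphs that contain all $w$ Wilson loops.

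Each vertex carries the trace of the matrix units inserted along it, and each quark loop carries an extra factor $F$. Each edge carries $N^{-1}\sum_{a,b}E_{ab}\otimes E_{ba}$. There is no other dependence on $N$ or $F$. The cyclic orders at the vertices make the graph an oriented ribbon graph, and the color sum gives one factor $N$ for each face. If a connected graph has $h$ quark loops, $e$ faces and genus $g$, then $w+h-v+e=2-2g$. Its weight is therefore proportional to
\[
F^hN^{e-v}=\kappa^hN^{2-2g-w}.
\]

In particular $N^{-\nu}Z_v$ is a Laurent polynomial in $1/N$. It agrees with the coefficient of $\lambda^v$ in $f_L^\delta$ along a sequence of points $\ep=1/N\to0$, and hence identically. It follows that all Taylor coefficients of $K_j^\delta$ at $\lambda=0$ vanish unless $\nu-j=2-2g-w$. By analyticity, $K^\delta_j$ itself then vanishes on $[0,\lambda_0]$.

\emph{Removing $\delta$.} We claim that $Z^\delta\to Z$ for fixed $N$ and $F$. Consider solutions $\psi^\delta$ on one strip whose initial values converge weakly. By the energy identity they are uniformly bounded, and $M^{1/2}\psi^\delta$ and $1_{(\delta,1/\delta)}D\psi^\delta$ are bounded in $L^2$. Since $D$ is continuous on each sector and compact range of $k$, any weak limit point $\psi$ lies in $L^2(\mcv)$, and the corresponding limit of $1_{(\delta,1/\delta)}D\psi^\delta$ is $D\psi$. For $\eta\in\mcv$ we can pass to the limit in
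\[
\la\eta,\psi^\delta(t)\ra=\la\eta,\psi^\delta(t_{i-1})\ra-z\int_{t_{i-1}}^t\mce^\delta_s(\eta,\psi^\delta(s))\,ds .
\]
By uniqueness, $\psi^\delta(t)$ converges weakly to the solution of (\ref{E:evol}) at every $t$. Induction over the strips proves the claim.

Finally, (\ref{E:Kexp}) is uniform in $\delta$. If $K_i^\delta\to K_i$ for all $i<j$, it gives
\[
\limsup_{\delta\to0}|K_j^\delta-K_j|=O(1/N)
\]
for every $N$ such that $\kappa N$ is an integer. Hence $K_j^\delta\to K_j$ for all $j$, and the proposition follows.
\end{proof}

\section{The Large-$N$ Limit and String Breaking}

We can now state the main result. Recall that $\theta=\Rep z/|z|$.

\begin{theorem}\label{T:main}
Let $\lambda,m>0$, and let $\ell_1,\ldots,\ell_w$ be basic loops. There are functions $\Phi_g(z,\kappa)=\Phi_g(\ell_1,\ldots,\ell_w;z,\kappa)$, holomorphic for $\Rep z>0$ and continuous in $\kappa>0$, with the following properties. The estimates are uniform for $\kappa=F/N$ in compact subsets of $(0,\infty)$.
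\begin{itemize}
\item[(i)] For $|z|\leq z_0$ and all integers $g_0\geq0$ and $N\geq1$,
\[
\Bigl|K(z)-\sum_{g<g_0}N^{2-2g-w}\Phi_g(z,\kappa)\Bigr|\leq\frac{C^{g_0+1}(8g_0)!}{\theta^{18g_0+C}}\,N^{2-2g_0-w}.
\]
\item[(ii)] Each $\Phi_g$ has a boundary value at $z=is$, $s>0$, in the sense of distributions. For every $\varphi\in C_c^\infty(0,\infty)$ and every $g_0$, the real time expectations satisfy
\[
\int K(is)\varphi(s)\,ds=\sum_{g<g_0}N^{2-2g-w}\!\int\Phi_g(is,\kappa)\varphi(s)\,ds+O(N^{2-2g_0-w}).
\]
\item[(iii)] Wilson loops factorize. For $\Rep z>0$,
\[
N^{-w}Z(\ell_1,\ldots,\ell_w;z)=\prod_{i=1}^w\Phi_0(\ell_i;z,\kappa)+O(N^{-2}).
\]
\end{itemize}
\end{theorem}

\begin{proof}
Put $\Phi_g=K_{\nu+w-2+2g}$. Part (i) is (\ref{E:Kexp}) with $J=\nu+w-2+2g_0$, combined with Proposition \ref{P:genus}.

A holomorphic function bounded by $(\Rep z)^{-p}$ near an interval of the imaginary axis has a distributional boundary value there. Its action on $\varphi$ is bounded by a constant times $\|\varphi\|_{C^{p+2}}$ \cite[Theorem 3.1.11]{Ho}. Applying this to the $\Phi_g$ and to the remainder in (i) gives (ii).

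For (iii), write $Z$ as a sum over partitions $\pi$ of products of connected expectations. By (i), a partition contributes $O(N^{2|\pi|-w})$. Only the partition into singletons contributes at order $N^w$.
\end{proof}

We call $\Phi_0(\ell;z,\kappa)$ the \emph{master field}. For rational $\kappa$, the proof of Proposition \ref{P:genus} shows in what sense $\Phi_g$ is the sum of the graphs of genus $g$. With the cutoff $\delta$, this sum converges for small $\lambda$ and continues analytically to all $\lambda>0$. The continuation tends to $\Phi_g$ as $\delta\to0$.

\begin{theorem}\label{T:free}
\begin{itemize}
\item[(i)] Let $\ell$ have one upward strand $x_+(t)$ and one downward strand $x_-(t)$, which may cross. Then
\[
\Phi_0(\ell;z,\kappa)=\la\Omega,U\Omega\ra,
\]
where $U$ is the propagator of (\ref{E:evol}) for the free Hamiltonians $\mce^{\rm free}_{x(t)}$ on $\mcf$.
\item[(ii)] If $\ell$ is a rectangle with null sides and $F/N\to\kappa$, then $N^{-1}Z(\ell;is)$ converges for every real $s$. For $z>0$ its master field is strictly larger than the pure Yang-Mills value $e^{-\lambda z\,{\rm area}(\ell)/2}$.
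\item[(iii)] For any basic loops, each $\Phi_g$ converges as $m\to\infty$ to the corresponding coefficient of the theory with $F=0$. In particular, for a piecewise smooth loop and $z>0$, the master field converges to that of planar Yang-Mills theory \cite{AS,Le}, with areas multiplied by $\lambda z$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Here $\nu=1$. By Proposition \ref{P:real}, $\Phi_0=\lim_Lf_L(0)$ is the untruncated expectation at $\ep=0$.

Follow color and flavor links alternately in a diagram with $r=1$. One obtains an open chain
\[
\text{positive source},\ q_1,\ p_1,\ \ldots,\ q_j,\ p_j,\ \text{negative source},
\]
together with some closed chains. Labeling the particles of the open chain in order, and multiplying the wave function by $n!/(n-j)!$, gives a unitary identification
\[
X_1=\mcf\otimes X_0 .
\]

Consider the terms of (\ref{E:dict}) that act on the open chain. Cutting its color link after $p_i$ gives the $i$-th term of $(u_k^+\otimes1-1\otimes u_k^-)\Delta$. The operator $A'$ removes a pair $(q_i,p_i)$ and gives $(1\otimes a_k)\Delta$. Its factor $n$ is absorbed by the normalization, and no sign arises because quarks and antiquarks are relabeled by the same permutation. So these terms add up to $D_x^{\rm free}\otimes1$.

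The other terms open a closed chain. In the resulting diagrams the two new sources lie on the same chain, which never happens for the terms above. The two ranges are thus orthogonal, and the other terms vanish on $\mcf\otimes\Omega$. Consequently
\begin{equation}\label{E:split}
\mce^0_x\geq\mce_x^{\rm free}\otimes1 ,
\end{equation}
and $\mcf\otimes\Omega$ is a reducing subspace on which equality holds. This proves (i).

(ii) For a rectangle, $N^{-1}Z$ is the Laplace transform of a spectral probability measure on $[0,\infty)$. By (i) the same is true of its limit. So the measures converge weakly, and their Fourier transforms converge pointwise.

We have $\mce_x^{\rm free}(\Omega)=\lambda|x_+-x_-|/2$. The term $\sqrt\kappa\,a_k$ makes $\mce_x^{\rm free}(\eta,\Omega)$ nonzero for some $\eta\in H$, so $\Omega$ is not an eigenvector. Jensen's inequality is therefore strict.

(iii) The function $f_0$ is the normalized expectation for $F=0$. For $L\geq1$, Proposition \ref{P:real} shows that $g_L\to0$ on the real diameter as $m\to\infty$. The bound (\ref{E:disc}) is uniform in $m\geq m_0$. Hence $g_{L,j}\to0$ by Vitali's theorem, and $\xi_j\to g_{0,j}$ by dominated convergence.
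\end{proof}

We end with two static charges at distance $R$. They move along the timelike lines $x=t$ and $x=t+R$. In the comoving coordinate $x-t$, the Hamiltonian on $\mck_1$ is
\[
Q(\psi)=\mce_{(0,R)}(\psi)+\|P^{1/2}\psi\|^2 .
\]
The \emph{static potential} $V_{N,F}(R)$ is the infimum of $Q$ over unit vectors. Let $V_\kappa(R)$ be the same infimum for the free Hamiltonian on $\mcf$. Without quarks both equal $\lambda R/2$.

\begin{theorem}\label{T:break}
Fix $\lambda,m>0$, and let $\kappa=F/N$ lie in a compact subset of $(0,\infty)$. For all large $N$ and all $R>0$,
\[
|V_{N,F}(R)-V_\kappa(R)|\leq CN^{-1/3},
\]
and
\[
c\min(R,1)\leq V_\kappa(R)\leq C\min(R,1).
\]
\end{theorem}

\begin{proof}
The vector $\Omega$ gives $V_\kappa\leq\lambda R/2$. Next take a unit vector $h\in C_c^\infty(0,\infty)$, and put
\[
\psi(q,p)=e^{iqx_+}h(q)\,e^{ipx_-}h(p)\in H .
\]
In this state each source is screened by one particle. The two shift terms of $D^{\rm free}_x(k)\psi$ have norm $\|h(\cdot+k)-h\|$, and the annihilation term is controlled by (\ref{E:A}). So $Q(\psi)\leq C$, independently of $R$.

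For the lower bound let $\psi\in\mcf$ be any unit vector. Since $p+m^2/p\geq2m$, we have $Q\geq4mn$, and so $1-|\psi_0|^2\leq Q(\psi)/4m$. The component of $D_x^{\rm free}(k)\psi$ along $\Omega\otimes\Omega$ is
\[
(e^{ikx_+}-e^{ikx_-})\psi_0+\sqrt\kappa\,a_k\psi_1 .
\]
With (\ref{E:A}) this gives $R|\psi_0|^2\leq CQ(\psi)$. Together the two inequalities give $Q(\psi)\geq c\min(R,1)$.

By (\ref{E:split}), $V_\kappa$ is also the infimum over all of $X_1$ at $\ep=0$. Let $V^L_{N,F}$ and $V^L_\kappa$ be the infima over the sectors $n\leq L$ of $\mck_1$ and $X_1$, where $1\leq L\leq c\sqrt N$. The screened state shows that $V_\kappa^L\leq C$. Hence (\ref{E:G}) and (\ref{E:comp}) give
\[
|V^L_{N,F}-V^L_\kappa|\leq CL^2/N .
\]
In particular $V_{N,F}\leq C$.

In either model, let $\psi$ be a unit vector with $Q(\psi)\leq C$, and let $\chi=(1-n/L)_+$. From $Q\geq4mn$ we get $\|\chi\psi\|^2\geq1-C/L$. Only $A$ fails to commute with $\chi$, and only on the sectors $n\leq L$. So by (\ref{E:A}),
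\[
\|D\chi\psi\|\leq\|D\psi\|+CL^{-1}\|M^{1/2}\psi\| .
\]
Truncation therefore changes either infimum by at most $C/L$. Choosing $L$ of order $N^{1/3}$ completes the proof.
\end{proof}

\end{document}
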